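\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp asymptotics of constraint driven condensation, with and without factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light-tailed random variables condense when their sum $M$ and a second statistic $V$ are both fixed and $V$ is too large. We determine the density of $V$ given $M$ with vanishing relative error, by one formula that holds from typical fluctuations, through the transition, to the condensed phase. The proof covers weights with an exponential tail and every statistic $\sum_i m_i^{1/p}$ with $0<p<1$. For $p<2/3$ it also allows hopping on any graph of bounded degree, and so includes the microcanonical ensemble of the full discrete nonlinear Schr\"odinger Hamiltonian. For $p=1/2$ we locate the finite-size transition to better than its width and show that the probability of a condensate follows a logistic law. The result corrects the published critical constant and shows that hopping, which is usually neglected, changes this constant at leading order.
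\end{abstract}

\maketitle

A large fluctuation of a sum can be shared among all its terms or carried by one of them. The passage from the first mechanism to the second is called condensation. It is best understood for factorized steady states of mass transport models, where the only constraint is on the total mass and a condensate requires a heavy-tailed single-site weight \cite{EH05}.

Szavits-Nossan, Evans and Majumdar found that a second constraint removes the need for heavy tails \cite{SEM1,SEM2}. Let $L$ independent exponential masses $m_i$ have sum $M=\mu L$, and let $V=\sum_i m_i^2=\sigma L$. A condensate forms for $\sigma>2\mu^2$, and their result for the conditional density there is
\begin{equation}
P(V|M)\approx \frac{L}{2\mu\sqrt{\Delta}}\,e^{-\sqrt{\Delta}/\mu},\qquad \Delta=V-2\mu^2L .
\label{old}
\end{equation}
The same mechanism is invoked to explain breathers in the discrete nonlinear Schr\"odinger (DNLS) equation, which conserves mass and energy \cite{Ras00}.

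The presence of the condensate has been proved for this model \cite{Cha17}, for integer masses \cite{HT19}, and for several constraints imposed within macroscopic windows \cite{Nam20}. Less is known about the partition function. Gradenigo \textit{et al.} predicted from a saddle-point calculation that the transition is of first order on the scale $\Delta\sim L^{2/3}$ \cite{GILM1,GILM2}. Arezzo and Scardicchio recently proved that, at fixed $\sigma>2\mu^2$, Eq.~(\ref{old}) is correct up to a power of $L$ \cite{AS26}. All these results concern factorized weights, so the hopping term of the DNLS Hamiltonian is left out. With a \emph{single} constraint the theory is much more complete. Nagaev obtained sharp asymptotics for sums of stretched exponential variables \cite{Nag69} (see also \cite{BKLP20,Smi25}), and the coexistence of the two phases at the transition is described in \cite{AGL13}.

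In this work we obtain a theory of that precision for two exact constraints, and we do not require the weight to factorize. We place variables $z_i=\sqrt{m_i}\,e^{i\varphi_i}$ on a graph with $L$ sites, degrees at most $D$ and mean degree $\bar d$. With $q=1/p>1$ and $K_{ij}=z_i\bar z_j+\bar z_iz_j$, the partition function is
\begin{equation}
Z_L(M,V)=\int\prod_{i=1}^L f(m_i)\,dm_i\frac{d\varphi_i}{2\pi}\;
\delta\Big(M-\sum_i m_i\Big)\,
\delta\Big(V-\sum_i m_i^{q}-J\sum_{\langle ij\rangle}K_{ij}\Big),
\label{Z}
\end{equation}
and $P(V|M)=Z_L(M,V)/Z_L(M)$, where $Z_L(M)$ is the density of the total mass. For $J=0$ this is the model of \cite{SEM1}. For exponential $f$ and $p=1/2$ it is, up to a factor depending only on $M$ and $L$, the DNLS density of states.

We shall show that $P(V|M)$ is the sum of a fluid and a condensed term, with a relative error that vanishes uniformly across the transition. We first describe the result for exponential $f$ and $p=1/2$, where all constants are explicit. We then state the general theorem from which it follows. The proof is in the Appendix. Throughout, $\simeq$ means that the ratio of the two sides tends to one.

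\medskip
\noindent\textit{Phase diagram.} Take $p=1/2$ and exponential $f$. The rescaling $V\to V/\mu^2$, $J\to J/\mu$ lets us set $\mu=1$ and $f(m)=e^{-m}$. Then ${\rm Var}(m)=1$, ${\rm Cov}(m,m^2)=4$ and ${\rm Var}(m^2)=20$. The $K_{ij}$ have variance $2$ and are uncorrelated with each other and with all functions of the masses. The Gaussian fluctuations of $V$ at fixed $M$ therefore have variance $\kappa L$, where
\begin{equation}
\kappa=20-4^2+\bar dJ^2=4+\bar dJ^2 .
\end{equation}

The leading order can be anticipated as for one constraint \cite{Nag69,BKLP20}. A site of mass $y$ costs a factor $e^{-y}$, and the other sites absorb the remaining excess $\Delta-y^2$ at a Gaussian cost. Set $\ell=(\kappa L)^{1/3}$, $y=\eta\ell$ and $\Delta=\zeta\ell^2$. The total cost is $e^{-\ell\Phi(\eta)}$ with $\Phi(\eta)=\eta+(\zeta-\eta^2)^2/2$. Besides $\eta=0$, this function has a local minimum $\eta_*>0$ when $\zeta>\zeta_s=3/2^{4/3}$. That minimum becomes the global one at $\zeta_c=3/2$, where $\eta_*=1$. In the original units the transition line is thus
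\begin{equation}
\sigma_c(L)-2\mu^2\simeq\frac32\,\mu^2\Big(4+\frac{\bar dJ^2}{\mu^2}\Big)^{2/3}L^{-1/3},
\label{line}
\end{equation}
as the theorem below confirms.

For $J=0$ the coefficient of $\mu^2L^{-1/3}$ is $3\cdot2^{1/3}\approx3.78$. Reference \cite{SEM1}, which has the correct variance, quotes the value $4$. References \cite{GILM1,GILM2} obtain $\frac32\,20^{2/3}\approx11.05$. There the variable conjugate to $M$ is kept at its leading value, which amounts to using the unconditioned variance $20$. The neglected shift of that variable is of order $L^{-1/3}$ and contributes to the exponent at the leading order $L^{1/3}$.

Hopping enters (\ref{line}) because its typical energy, although only of order $\sqrt L$, is as large as the fluctuations of the quartic term. The transition therefore depends on the lattice. For a ring with $J=\mu=1$ the coefficient is $\frac32\,6^{2/3}\approx4.95$.

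\medskip
\noindent\textit{Canonical analysis of the transition.} Two further effects matter at order one in the exponent. The condensate takes mass from the other sites, and their energy fluctuations are skewed. The third cumulant of $V-4M$ is $\kappa_3L$, with
\begin{equation}
\kappa_3=80+12J^3n_\triangle/L ,
\end{equation}
where $n_\triangle$ is the number of triangles in the graph. Indeed $\langle(m^2-4m+2)^3\rangle=80$, a product of three $K$'s has mean $2$ on a triangle and $0$ otherwise, and the mixed terms vanish because $m^2-4m+2$ is orthogonal to $1$ and $m$. The cost $\ell\Phi$ is accordingly replaced by
\begin{equation}
S(y)=y+\frac{y^2}{2L}+\frac{\xi^2}{2\kappa L}-\frac{\kappa_3\,\xi^3}{6\kappa^3L^2},
\qquad \xi=\Delta-y^2+4y .
\label{S2}
\end{equation}
Let $y_*$ be the local minimum of $S$ near $\eta_*\ell$. For any fixed $C_0$, uniformly in $-C_0\ell^2\le\Delta\le C_0L$, our result is
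\begin{equation}
P(V|M)\simeq\frac{W_{\rm f}+W_{\rm c}}{\sqrt{2\pi\kappa L}},\qquad
W_{\rm f}=e^{-S(0)},\qquad
W_{\rm c}=L\sqrt{\frac{2\pi}{S''(y_*)}}\;e^{-S(y_*)} .
\label{main2}
\end{equation}
Here $W_{\rm c}$ is omitted for $\zeta<\zeta_1$ and $W_{\rm f}$ for $\zeta>\zeta_2$, with any fixed $\zeta_s<\zeta_1<\zeta_c<\zeta_2$. The two terms are the weights of configurations without and with a condensate.

To resolve the transition, put $\Delta=\frac32\ell^2+\lambda\ell$ with $\lambda=O(\ln L)$. Expanding (\ref{S2}) about $y=\ell$ gives $S''(y_*)\simeq3/\ell$ and
\[
S(0)=\frac{9\ell}{8}+\frac{3\lambda}{2}-\frac{9\kappa_3}{16\kappa}+o(1),\qquad
S(y_*)=\frac{9\ell}{8}+\frac{\lambda}{2}+2-\frac{\kappa_3}{48\kappa}+o(1).
\]
The two weights are therefore asymptotically equal at
\begin{equation}
\Delta_c=\frac32\ell^2-\ell\left[\ln\Big(L\sqrt{2\pi\ell/3}\Big)-2-\frac{13\kappa_3}{24\kappa}\right],
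\label{Dc}
\end{equation}
and for every real $x$
\begin{equation}
{\rm Prob}\big(\text{condensate}\;\big|\;M=L,\ \Delta=\Delta_c+x\ell\big)\longrightarrow\frac{1}{1+e^{-x}} .
\label{logistic}
\end{equation}
In the variable $\sigma$ the transition has width $L^{-2/3}$, and its center lies below the leading term (\ref{line}) by an amount of order $L^{-2/3}\ln L$. When the condensate first appears it holds two thirds of the excess $\Delta$, and its mass has Gaussian fluctuations of variance $\ell/3$.

At fixed $\sigma>2$ only $W_{\rm c}$ remains. The minimization, done for general $p$ in (\ref{deep}) below, gives
\begin{equation}
P(V|M)\simeq\frac{L\,e^{-\sqrt\Delta}}{2\sqrt\Delta}\,
\exp\left[-2-\frac{\sigma-2}{2}+\frac{4+\bar dJ^2}{8(\sigma-2)}\right].
\label{deep2}
\end{equation}
Thus (\ref{old}) misses a factor that does not tend to one. For $J=0$ the bracket is minus a constant that Ref.~\cite{AS26} found heuristically, and checked numerically, in a related calculation of the barrier between two positions of the condensate.

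\medskip
\noindent\textit{Generalizations.} We now allow any weight $f(m)=a(m)e^{-rm}$ with $r>0$, where $a\ge0$ has bounded variation on $[0,\infty)$ and a positive limit at infinity. The density $\mu$ may be any number above the bottom of the support of $f$. An exponential factor in $f$ has no effect at fixed $M$, and a change of the unit of mass only rescales $V$ and $J$. We may therefore assume that
\[
f(m)=a(m)e^{-m},\qquad a(\infty)=A>0,\qquad \textstyle\int f=1,\qquad \langle m\rangle=\mu .
\]
Put $\sigma_c=\langle m^q\rangle$, $\Delta=V-\sigma_cL$ and $X=(M-\mu L,\,V-\sigma_cL)$. Before conditioning, $X$ has mean zero and a covariance matrix $L\Sigma$ with $\Sigma_{11}=v$, $\Sigma_{12}=bv$ and $\det\Sigma=v\kappa$, where
\begin{equation}
v={\rm Var}(m),\qquad b={\rm Cov}(m,m^q)/v,\qquad
\kappa={\rm Var}(m^q)-b^2v+\bar dJ^2\mu^2 .
\end{equation}
The scales and the leading cost become
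\begin{equation}
\ell=(\kappa L)^{1/(2q-1)},\qquad \zeta=\Delta/\ell^q,\qquad
\Phi(\eta)=\eta+\tfrac12(\zeta-\eta^q)^2 .
\end{equation}
For $\zeta>\zeta_s=\min_\eta(\eta^q+p\eta^{1-q})$, the function $\Phi$ has exactly one local minimum $\eta_*>0$, which is nondegenerate. Since $\Phi(\eta)-\Phi(0)=\eta^q(\eta^{1-q}+\eta^q/2-\zeta)$, it becomes the global minimum at
\[
\zeta_c=\min_\eta\big(\eta^{1-q}+\eta^q/2\big)=(2-p)\,[2(1-p)]^{-(1-p)/(2-p)}>\zeta_s .
\]

Let $N$ be the smallest integer strictly greater than $1/(1-p)$, and let $\langle\cdot\rangle_{\rm c}$ denote cumulants before conditioning. Define
\begin{equation}
\Lambda(u)=\frac1L\sum_{n=2}^N\frac{\langle(u\cdot X)^n\rangle_{\rm c}}{n!},\qquad u\in\mathbb R^2 .
\end{equation}
The coefficients of this polynomial are bounded uniformly in $L$, since only connected clusters of sites contribute. It is strictly convex in a fixed neighborhood of the origin, and we denote its Legendre transform there by $I$. Finally set
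\begin{equation}
S(y)=y+L\,I\big(x(y)/L\big),\qquad x(y)=(-y,\;\Delta-y^q).
\label{S}
\end{equation}

\medskip
\noindent\textbf{Theorem.} \textit{Let $0<p<1$ if $J=0$, and $0<p<2/3$ otherwise. Fix $f$, $J$, $D$, $C_0$ and $\zeta_s<\zeta_1<\zeta_c<\zeta_2$. For $\zeta\ge\zeta_1$ and large $L$, the function $S$ has a unique local minimum $y_*$ with $y_*^q=(\eta_*\ell)^q+o(\ell^q)$. Put}
\[
W_{\rm f}=e^{-S(0)}\ \ \textit{for }\zeta\le\zeta_2,\qquad
W_{\rm c}=AL\sqrt{2\pi/S''(y_*)}\;e^{-S(y_*)}\ \ \textit{for }\zeta\ge\zeta_1,
\]
\textit{and let each vanish outside its range. The following hold at $M=\mu L$ as $L\to\infty$, uniformly in $-C_0\ell^q\le\Delta\le C_0L$ and in the graph.}

\textit{(i) $P(V|M)\simeq(W_{\rm f}+W_{\rm c})/\sqrt{2\pi\kappa L}$.}

\textit{(ii) There is a constant $C_1$ such that, given $M$ and $V$, the number of masses above $C_1\ln L$ is zero with probability $W_{\rm f}/(W_{\rm f}+W_{\rm c})+o(1)$, and one with probability $W_{\rm c}/(W_{\rm f}+W_{\rm c})+o(1)$.}

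\textit{(iii) If the latter probability stays away from zero, then on that event the position of the large mass $y$ is asymptotically uniform, and $(y-y_*)\sqrt{S''(y_*)}$ is asymptotically standard normal.}

\medskip
To recover (\ref{main2}), note that $N=3$ for $p=1/2$ and that $I(x)=\frac12x\cdot\Sigma^{-1}x-\Lambda_3(\Sigma^{-1}x)+O(|x|^4)$, where $\Lambda_3$ is the cubic part of $\Lambda$. In the relevant range $y=O(L^{1/2})$, $\xi=O(L^{2/3})$, the quartic remainder and the cubic terms other than $\xi^3$ contribute $O(L^{-1/6})$ to $S$. They do not affect $S''$ at leading order. This gives (\ref{S2}).

For general $p$ the transition lies at $\Delta\simeq\zeta_c(\kappa L)^{1/(2-p)}$. At fixed $\sigma>\sigma_c$, put $\xi=\Delta-y^q+by$. The equation $S'(y_*)=0$ gives $\xi=O(L^p)$, and in that range
\[
S=y+\frac{y^2}{2vL}+\frac{\xi^2}{2\kappa L}+O(L^{3p-2}),\qquad
y=\Delta^p+p\Delta^{p-1}(b\Delta^p-\xi)+O(L^{3p-2}).
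\]
Minimizing over $\xi$ and using $S''(y_*)\simeq q^2\Delta^{2-2p}/(\kappa L)$, we find
\begin{equation}
P(V|M)\simeq ALp\,\Delta^{p-1}\exp\left[-\Delta^p-\frac{\Delta^{2p}}{2vL}-bp\,\Delta^{2p-1}
+\frac{\kappa p^2L}{2}\Delta^{2p-2}+O(L^{3p-2})\right].
\label{deep}
\end{equation}
The three corrections to $-\Delta^p$ are of order $L^{2p-1}$. The single large jump estimate behind (\ref{old}) is thus asymptotically exact for $p<1/2$, while for $p>1/2$ it is in general wrong by a stretched exponential factor.

\medskip
In summary, we have obtained the partition function with two exact constraints, up to a factor tending to one, on both sides of the condensation transition and within it. The result applies to the DNLS Hamiltonian with hopping in any dimension, where it proves that the excess energy forms a single breather and gives the energy at which this happens. We have not estimated the rate of convergence. Nor have we treated hopping for $p\ge2/3$. There the tilt that the condensate induces on its neighbors, of order $y^{3/2-q}$, no longer vanishes, and we expect an additional factor in $W_{\rm c}$.

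\section*{Appendix: proof of the theorem}

We separate the largest mass and tilt the others, as in the theory for one constraint \cite{Nag69}. A cutoff makes tilts of negative temperature possible, a device also used in \cite{IP25,AS26}. The work lies in obtaining a sharp local limit theorem for the tilted interacting system, and in excluding a second large mass uniformly in $\Delta$.

\medskip
\noindent\textit{Tilted measures.} By passing to subsequences we may assume that $\Sigma$ converges and that $\zeta\to\zeta_\infty\in(-\infty,\infty]$. Put
\[
\epsilon=\ell^{1-q},\qquad \theta=(1+p)/2,\qquad c_0=(1-\theta)/2,\qquad h=\delta\ell .
\]
Then $\kappa L\epsilon=\ell^q$, $\kappa L\epsilon^2=\ell$ and $q\theta>1$. The constants $\delta>0$ and $B$ are fixed later, and $c,C$ denote positive constants that may depend on them. We call a cutoff $T$ and a tilt $u=(s,\beta)$ \emph{admissible} if
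\begin{equation}
T\ge h,\qquad |s|\le B\epsilon,\qquad -B\le\beta T^{q-1}\le\theta .
\end{equation}
This implies $|u|\le C\epsilon$. It also implies $J\beta\sqrt T\to0$, because $J=0$ or $q>3/2$. All estimates below hold for large $L$, uniformly over admissible pairs.

The \emph{bulk} is either the whole graph, or the graph without one site $i$ that is pinned at $z_i=\sqrt y$. Let $X^\circ$ be the analog of $X$ for the bulk graph, and put
\[
H=2J\sqrt y\sum_{j\sim i}{\rm Re}\,z_j,\qquad X'=X^\circ+(0,H).
\]
If no site is pinned we set $y=H=0$. Let $G_T(x)$ be the density of $X'$ restricted to the event that all bulk masses are at most $T$. Let $Q$ be the probability measure obtained by restricting to this event and weighting by $e^{u\cdot X^\circ-\psi(u)}$, where $e^{\psi(u)}$ is the normalization.

Under $Q$, given the other bulk variables, $z_j=z$ has a density in the plane proportional to
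\begin{equation}
a(m)\exp\big[-(1-s)m+\beta m^q+\beta\,{\rm Re}(\bar gz)\big]\,\mathbf 1_{m\le T},
\qquad m=|z|^2,
\label{cond}
\end{equation}
where $g=2J\sum_kz_k$ is summed over the bulk neighbors of $j$. Here $\beta m^q\le\theta m$ and $|\beta g|\le2D|J\beta|\sqrt T\to0$. By dominated convergence the normalization tends uniformly to its value without tilt or cutoff. Hence the density is at most $Ce^{-c_0m}$, and it is at least $c$ on a fixed annulus $r_1\le|z|\le r_1+3$ on which $a\ge A/2$.

\medskip
\noindent\textbf{Lemma 1.} \textit{We have $\psi(u)=L\Lambda(u)+o(1)$. Under $Q$, the vector $[X^\circ-L\nabla\Lambda(u)]/\sqrt L$ is asymptotically Gaussian with mean zero and covariance $\Sigma$.}

\smallskip
\noindent\textit{Proof.} We first show that the cumulants of $X^\circ$ under $Q$ of any fixed order $n$ are $O(L)$. By polarization it suffices to consider $t\cdot X^\circ$ for a real unit vector $t$. Let $\nu$ be the product of the laws (\ref{cond}) with $g=0$, and let $E_n$ be the Taylor polynomial of degree $n$ of the exponential. The required cumulant is the $n$th derivative at $w=0$ of $\ln\Xi$, where
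\[
\Xi(w)=\Big\langle\prod_jE_n\big(wt_1(m_j-\mu)+wt_2(m_j^q-\sigma_c)\big)
\prod_{\langle jk\rangle}e^{(\beta+wt_2)JK_{jk}}\Big\rangle_\nu
\]
is an entire function. Write every site or edge factor as $1+R$, and recall that $|K_{jk}|\le m_j+m_k$. For each $\rho>0$ there is $w_0>0$ such that, for complex $|w|\le w_0$ and large $L$,
\[
|R|\le\rho\prod_je^{c_0m_j/(2D+2)},
\]
with the product over the one or two sites of that factor.

Expand in the $R$'s, and group the chosen factors into clusters $\Gamma$ connected through shared sites. Different clusters are independent under $\nu$. A site belongs to at most $D+1$ factors, so a cluster of $k$ factors has a mean $\omega(\Gamma)$ with $|\omega(\Gamma)|\le(C\rho)^k$. It covers $|\Gamma|\le2k$ sites, and at most $C^k$ such clusters cover a given site. For small $\rho$ we thus have $\sum_{\Gamma\ni j}|\omega(\Gamma)|2^{|\Gamma|}\le1/2$.

We now use Dobrushin's induction \cite{Dob96}. Let $\Xi_U$ be the expansion restricted to clusters within a set $U$ of sites. For $j\in U$,
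\[
\Xi_U=\Xi_{U\setminus j}+\sum_{j\in\Gamma\subset U}\omega(\Gamma)\,\Xi_{U\setminus\Gamma}.
\]
We claim that $\Xi_U\neq0$ and $|\Xi_U/\Xi_{U\setminus j}-1|\le1/2$. If this holds for smaller sets, then $|\Xi_{U\setminus\Gamma}/\Xi_{U\setminus j}|\le2^{|\Gamma|}$, and the recursion gives it for $U$. So $\ln\Xi$ is analytic and bounded by $L\ln2$ for $|w|\le w_0$. Cauchy's estimate gives the bound on the cumulant.

Next apply Taylor's formula to $\psi$ on the segment from $0$ to $u$, all of which is admissible. At the origin $\psi$ and $\nabla\psi$ are $O(Le^{-T/2})$. Each higher derivative there is a sum of $O(L)$ joint cumulants of connected collections of site and edge terms. Removing the cutoff changes each of these by $O(e^{-T/2})$, and restoring site $i$ adds $O(1)$ of them. Therefore
\[
\psi=L\Lambda+O(L\epsilon^{N+1})+o(1),\qquad
\nabla\psi=L\nabla\Lambda+O(L\epsilon^N)+o(1),\qquad
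\nabla^2\psi=L\Sigma+o(L).
\]
By the choice of $N$, $\kappa L\epsilon^{N+1}=\ell^{\,q-N(q-1)}\to0$. Hence also $L\epsilon^N=o(1/\epsilon)=o(\sqrt L)$. The cumulants of $X^\circ/\sqrt L$ of order three or more tend to zero, which gives the Gaussian limit. \hfill$\square$

\medskip
\noindent\textbf{Lemma 2.} \textit{Let $\chi(t)$ be the characteristic function of $(m,\,m^q+{\rm Re}\,\bar gz)$ under the law (\ref{cond}). Then $|\chi(t)|\le(1+|t|^2)^{-c}$ for all $t\in\mathbb R^2$, uniformly in the neighboring variables.}

\smallskip
\noindent\textit{Proof.} At fixed $\arg z$, the phase as a function of $r=|z|$ is $\Psi(r)=t_1r^2+t_2r^{2q}+g'r$. The real number $g'$ may be large, so we use only derivatives and differences of order at least two.

For large $|t|$ put $r_0=|t|^{1/(8q)}$. The range outside $[1/r_0,r_0]$ contributes $O(r_0^{-2})$. Inside it, $|\Psi''|\ge|t|$ if $|t_2|\le|t|r_0^{-2q}$, and otherwise $|\Psi'''|\ge c|t|r_0^{-4q}=c|t|^{1/2}$. Van der Corput's lemma \cite{Stein} states that if $|\Psi^{(k)}|\ge\lambda$ on an interval, with $k\ge2$, then $|\int e^{i\Psi}dr|\le C_k\lambda^{-1/k}$ on that interval. By partial integration, an amplitude multiplies this bound by at most its supremum plus its total variation. Both are uniformly bounded for the radial density of (\ref{cond}), since $a$ has bounded variation. Thus $|\chi(t)|\le C|t|^{-c}$, which proves the lemma for $|t|$ above some $t_0$.

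For $|t|\le t_0$, let $\vartheta=\arg\chi(t)$, and let $\|\cdot\|$ be the distance to $2\pi\mathbb Z$. The lower bound on the annulus gives
\[
1-|\chi(t)|=\langle1-\cos(\Psi-\vartheta)\rangle\ge c\inf_{g'}\int_{r_1}^{r_1+3}\|\Psi-\vartheta\|^2dr
\ge c\int_{r_1+1}^{r_1+2}\|\Psi(r+k)-2\Psi(r)+\Psi(r-k)\|^2dr
\]
for any step $0<k\le1$. The second difference does not involve $g'$. Fix $k$ so small that it is at most $\pi$ in absolute value for all $|t|\le t_0$. The last integral is then a quadratic form in $t$. It is positive definite, because the second difference of $r^2$ is a nonzero constant and that of $r^{2q}$ is strictly increasing. Hence $|\chi(t)|\le1-c|t|^2\le(1+|t|^2)^{-c}$. \hfill$\square$

\medskip
\noindent\textbf{Lemma 3.} \textit{The density $G_T$ is continuous and has the following properties.}

\textit{(a) For all $x$, $G_T(x)\le CL^{-1}\exp[-u\cdot x+L\Lambda(u)+CJ^2\beta^2y]$.}

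\textit{(b) The part of $G_T(x)$ in which some bulk mass exceeds $\tau$ obeys the same bound multiplied by $Le^{-c_0\tau/2}$.}

\textit{(c) If $J^2\beta^2y\to0$, $y=o(L)$ and $x=L\nabla\Lambda(u)+O(1)$, then $G_T(x)\simeq e^{-u\cdot x+L\Lambda(u)}/(2\pi L\sqrt{v\kappa})$.}

\smallskip
\noindent\textit{Proof.} We use the inversion formula
\begin{equation}
G_T(x)=e^{-u\cdot x+\psi(u)}\int\frac{d^2t}{(2\pi)^2}\,\big\langle e^{\beta H}e^{it\cdot(X'-x)}\big\rangle_Q ,
\label{inv}
\end{equation}
and bound the integrand by conditioning, following \cite{DT77}. Fix a bulk site $j$. Choose at least $cL$ pairwise nonadjacent bulk sites, excluding $j$ and the neighbors of $i$. Given all other variables, the chosen ones are independent and $H$ is fixed. Moreover $X'$ is then a constant plus a sum of vectors of the kind treated in Lemma 2. For any event $\mathcal E$ determined by $z_j$ it follows that
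\begin{equation}
\big|\big\langle\mathbf 1_{\mathcal E}\,e^{\beta H}e^{it\cdot X'}\big\rangle_Q\big|
\le\big\langle\mathbf 1_{\mathcal E}\,e^{\beta H}\big\rangle_Q\,(1+|t|^2)^{-cL}.
\label{dom}
\end{equation}
The last factor has integral $O(1/L)$, which justifies (\ref{inv}) and gives continuity. With $u=0$ the same argument gives continuity for any sufficiently large cutoff.

The bound $Ce^{-c_0m}$ and H\"older's inequality over the neighbors of $i$ give $\langle e^{2\beta H}\rangle_Q\le Ce^{CJ^2\beta^2y}$. With Lemma 1 this proves (a). For (b), take $\mathcal E=\{m_j>\tau\}$, apply the Cauchy--Schwarz inequality, and sum over $j$.

In case (c), $\beta H$ and $H/\sqrt L$ tend to zero in probability. Since $e^{\beta H}$ has a bounded second moment, it tends to one in mean. Replace $t$ by $t/\sqrt L$ in (\ref{inv}). By Lemma 1 the integrand tends to $e^{-t\cdot\Sigma t/2}$, and by (\ref{dom}) it is dominated by $C(1+c|t|^2)^{-2}$. Integration gives (c). \hfill$\square$

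\medskip
\noindent\textit{Counting large masses.} Write $Z_L(M,V)=Z^{(0)}+Z^{(1)}+Z^{(2)}$, according to whether none, one, or at least two masses exceed $h$. In the last two cases we pin the site $i$ of largest mass $y$ and remove its phase by a global rotation. With $\tilde x(y)=x(y)+(\mu,\sigma_c)$,
\[
Z^{(0)}=G_h(x(0)),\qquad
Z^{(1)}=\sum_i\int_h^{\mu L}\!f(y)\,G_h(\tilde x(y))\,dy,\qquad
Z^{(2)}=\sum_i\int_h^{\mu L}\!f(y)\,[G_y-G_h](\tilde x(y))\,dy .
\]
All densities are continuous and, by Lemma 3(a) with $u=0$, uniformly bounded. These identities therefore hold pointwise, and conditional probabilities are ratios of such densities. The shift from $x$ to $\tilde x$ changes exponents only by $O(\epsilon)$.

The optimal tilt $u(y)=(s,\beta)=\nabla I(x(y)/L)$ satisfies $L\nabla\Lambda(u)=x(y)$ and
\begin{equation}
S=y+u\cdot x-L\Lambda(u),\qquad S'=1-s-qy^{q-1}\beta,\qquad
S''=\frac{x'\cdot(\nabla^2I)\,x'}{L}-q(q-1)y^{q-2}\beta .
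\label{der}
\end{equation}
If $y=o(\ell^q)$ and $\Delta-y^q=O(\ell^q)$, then $u=O(\epsilon)$ and $\nabla^2I=\Sigma^{-1}+o(1)$. Since $(\Sigma^{-1})_{22}=1/\kappa$, we also have
\begin{equation}
\beta=\epsilon\,\big[(\Delta-y^q)/\ell^q+o(1)\big].
\label{beta}
\end{equation}
We shall prove that
\begin{equation}
Z_L(M,V)\simeq\frac{W_{\rm f}+W_{\rm c}}{2\pi L\sqrt{v\kappa}},
\label{goal}
\end{equation}
with the two terms coming from $Z^{(0)}$ and $Z^{(1)}$.

\medskip
\noindent\textit{The critical scale, $\zeta_\infty<\infty$.} Put $\bar\eta=1+\zeta_\infty^2/2$. Choose $\delta<1$ so that $(|\zeta_\infty|+1)\delta^{q-1}\le\theta$, and so that $\delta$ is below the limit of $\eta_*$ if $\zeta_\infty>\zeta_s$. Take $B$ large. By Lemma 3(a) with $u=0$, the range $y>\bar\eta\ell$ contributes $O(e^{-\bar\eta\ell})$. This is exponentially smaller than $e^{-\ell\Phi(0)}$.

For $y\le\bar\eta\ell$ the pair $(h,u(y))$ is admissible by (\ref{beta}), and $J^2\beta^2y=O(J^2\ell^{3-2q})\to0$. Lemma 3(c) gives
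\begin{equation}
Z^{(0)}\simeq\frac{e^{-S(0)}}{2\pi L\sqrt{v\kappa}},\qquad
Z^{(1)}=\frac{AL\,(1+o(1))}{2\pi L\sqrt{v\kappa}}\int_h^{\bar\eta\ell}e^{-S(y)}dy+O(e^{-\bar\eta\ell}).
\label{Z01}
\end{equation}
We have $S(0)/\ell-\Phi(0)\to0$. By (\ref{der}) and (\ref{beta}), $S(\eta\ell)/\ell-\Phi(\eta)\to0$ uniformly on $[\delta,\bar\eta]$, together with its first two derivatives. For $\zeta_\infty>\zeta_s$ the same holds near $\eta_*$, which gives the existence and uniqueness of $y_*$.

If $\zeta_\infty<\zeta_c$, then $\Phi\ge\Phi(0)+c$ for $\eta\ge\delta$, so both $Z^{(1)}$ and $W_{\rm c}$ are negligible. If $\zeta_\infty\ge\zeta_c$, the limit of $\Phi$ has a unique, interior and nondegenerate minimizer on $[\delta,\bar\eta]$. Laplace's method then turns the second expression in (\ref{Z01}) into the term $W_{\rm c}$ of (\ref{goal}). If $\zeta_\infty>\zeta_c$, then $e^{-S(0)}=o(W_{\rm c})$, so the fluid term may be kept or omitted.

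It remains to bound $Z^{(2)}$. Here the cutoff is $T=y=\eta\ell$, and the optimal tilt need not be admissible. We use instead the admissible tilt
\[
\beta=\alpha\epsilon,\qquad s=-b\beta,\qquad \alpha(\eta)=\min\{\zeta-\eta^q,\ \theta\eta^{1-q}\},
\]
for which $L\Lambda(u)=\ell\alpha^2/2+o(\ell)$. By Lemma 3(b) with $\tau=h$, the integrand of $Z^{(2)}$ is at most
\[
\exp\big[-\ell F(\eta)-c_0h/2+o(\ell)\big],\qquad F(\eta)=\eta+\alpha(\zeta-\eta^q)-\alpha^2/2 .
\]
Where $\alpha=\zeta-\eta^q$ we have $F=\Phi$. The other values of $\eta>0$ form a bounded open set, on which $\alpha'<0$ and
\[
F'=1-q\theta+\alpha'\,(\zeta-\eta^q-\alpha)<0 .
\]
On each component of that set, $F$ therefore exceeds its value at the right endpoint, where $F=\Phi$. Thus $F\ge\min\Phi$ everywhere, and $Z^{(2)}\le e^{-\ell\min\Phi-c\ell}$. Since $W_{\rm f}+W_{\rm c}=e^{-\ell\min\Phi+o(\ell)}$, this proves (\ref{goal}).

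\medskip
\noindent\textit{The condensed phase, $\zeta_\infty=\infty$.} Take $\delta=1/2$ and $B$ large, and put $Y=\Delta^p=\zeta^p\ell$. Then $Y/\ell\to\infty$. Also $Y\le CL^p=o(\ell^q)$, because $q^2>2q-1$.

Consider first the interval $\mathcal C=\{y:|\Delta-y^q|\le\delta\ell^q\}$, on which $y=Y+o(\ell)$. There $(h,u(y))$ is admissible, since $\delta^q<\theta$. Equations (\ref{der}) and (\ref{beta}) give
\[
S''(y)\simeq q^2Y^{2q-2}/(\kappa L)\qquad\text{uniformly on }\mathcal C,
\]
and show that $S'$ is negative at the left end of $\mathcal C$ and positive at the right end. So $S$ has a unique minimum $y_*$ in $\mathcal C$, at which $\beta\simeq pY^{1-q}=o(\epsilon)$. By (\ref{beta}), $\Delta-y_*^q=o(\ell^q)$. This is the minimum named in the theorem, since $\zeta-\eta_*^q=p\eta_*^{1-q}\to0$. It also follows that $S(y_*)=Y+o(\ell)$, and so $W_{\rm c}=e^{-Y+o(\ell)}$.

Put $\hat y=(y-y_*)\sqrt{S''(y_*)}$. In this variable $\mathcal C$ extends a distance of order $\sqrt\ell$ on both sides of zero. On $\mathcal C$ we have $S(y)-S(y_*)=(1+o(1))\hat y^2/2$ and $|\beta(y)-\beta(y_*)|\le C|\hat y|/\sqrt L$. Hence
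\[
J^2\beta(y)^2y\le CJ^2\big(Y^{3-2q}+\hat y^2Y/L\big)=o(1+\hat y^2).
\]
Lemma 3(c) applies at each fixed $\hat y$, and Lemma 3(a) provides the dominating function $Ce^{-\hat y^2/4}$. The contribution of $\mathcal C$ to $Z^{(1)}$ is therefore asymptotic to $W_{\rm c}/(2\pi L\sqrt{v\kappa})$.

We now show that the three remaining contributions are at most $e^{-Y-c\ell}$. Since $y\le\mu L$, a tilt $u=(0,\beta)$ has $L\Lambda(u)+CJ^2\beta^2y\le CL\beta^2$. Powers of $L$ are $e^{o(\ell)}$ and may be ignored. By the cost of a term we mean minus the logarithm of its bound from Lemma 3, including the factor $f(y)$ when a site is pinned.

For $Z^{(0)}$ take $\beta=\theta\epsilon$. The cost is at least $(\theta\zeta-C)\ell$, which exceeds $2Y$ for large $L$.

For $Z^{(1)}$ with $y\notin\mathcal C$, take $\beta=\gamma\epsilon\,{\rm sgn}(\Delta-y^q)$ with a small constant $\gamma>0$. The cost is at least
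\[
y+\gamma\epsilon|\Delta-y^q|-C\gamma^2\ell ,
\]
with $C$ independent of $\gamma$. One half of the middle term is at least $\gamma\delta\ell/2$. The other half is at least $Y-y$, because $\Delta-y^q\ge Y^{q-1}(Y-y)$ for $y<Y$ and $\epsilon Y^{q-1}\to\infty$. For small $\gamma$ the cost thus exceeds $Y+c\ell$.

For $Z^{(2)}$ use Lemma 3(b) with $T=y$ and $\tau=h$. If $y\ge Y$, the tilt $u=0$ gives a cost of at least $Y+c_0h/2$. If $y<Y$, take $\beta=\theta y^{1-q}$. By convexity $\Delta-y^q\ge qy^{q-1}(Y-y)$, so the cost is at least
\[
Y+(q\theta-1)(Y-y)-C\ell\,(\ell/y)^{2q-2}+c_0h/2 .
\]
For $y\ge Y/2$ the negative term is $o(\ell)$. For $h\le y<Y/2$ it is $O(\ell)$, while $(Y-y)/\ell\to\infty$. In both ranges the cost exceeds $Y+c\ell$. This proves (\ref{goal}).

\medskip
\noindent\textit{Conclusion of the proof.} The local central limit theorem for independent variables with a common bounded density and finite variance \cite{Petrov} gives $Z_L(\mu L)\simeq(2\pi vL)^{-1/2}$. Dividing (\ref{goal}) by this proves (i).

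For (ii), apply Lemma 3(b) to the leading parts of $Z^{(0)}$ and $Z^{(1)}$, with the optimal tilts and $\tau=C_1\ln L$, where $C_1=4/c_0$. Configurations with a bulk mass above $\tau$ make up a fraction $O(1/L)$ of these parts, and all other parts have been shown to be negligible.

For (iii), the asymptotic form of the integrand of $Z^{(1)}$ is the same for every $i$. In both cases it is proportional to $\exp[-S''(y_*)(y-y_*)^2/2]$ on the range that carries the integral. \hfill$\square$

\end{document}
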